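\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}[1]{\mathcal{G}_{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}{\mathrm{skew}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Strata and Geodesics of Wald Space]{Whitney Regularity and Non-Unique Geodesics in the Wald Space for Phylogenetic Trees}
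\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wald space represents phylogenetic forests on $N$ taxa by correlation matrices and measures lengths with the Fisher information metric. Lueg, Garba, Nye and Huckemann proved that it is a geodesic space and is Whitney stratified of type (A), and they posed three conjectures and three questions. We show that for every $N$ the stratification satisfies Verdier's condition (w), and hence Whitney's condition (B), and that wald space is a truncated topological cone. For every $N\geq 4$ we prove that geodesics are not unique, even between arbitrarily close fully resolved trees of the same topology. All three conjectures are false: a geodesic can leave the closure of the grove containing its end points ($N\geq4$), a geodesic between trees can pass through a disconnected forest ($N\geq5$), and a geodesic can pass through the completely disconnected forest ($N$ large).
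\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Averaging or comparing phylogenetic trees requires a geometry on the set of all trees. The tree space of \citet{BHV} is CAT(0), so its geodesics and Fr\'echet means are unique, but its metric does not reflect the models used to infer trees. \citet{GNLH} therefore proposed the \emph{wald space} $\W$, in which a forest is identified with a centred Gaussian distribution and lengths come from the Fisher information. As a set, $\W$ is part of the edge-product space of \citet{MS}. Further accounts are given by \citet{Lueg} and \citet{HMN}.

The closest earlier work is that of \citet{LGNH}. They decompose $\W$ into \emph{groves}, one for each forest topology, and prove that this is a Whitney stratification of type (A) and that $\W$ is a geodesic space (their Theorems 3.3.5 and 4.2.1). Their final section lists the following conjectures and questions, where $F_\infty$ is the forest without edges.
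\begin{enumerate}[label=(P\arabic*)]
\item Conjecture: a geodesic with trees as end points consists of trees.
\item Conjecture: a geodesic joining two trees of one grove stays in its closure.
\item Conjecture: $F_\infty$ is never an interior point of a geodesic.
\item Question: is $\W$ homeomorphic to a truncated cone?
\item Question: is the stratification of type (B)?
\item Question: are geodesics unique?
\end{enumerate}
They single out (P6) as the most important for statistics. We are not aware of an earlier solution to any of the six.

\subsection{Contribution of this paper}

We decide all six problems. Section~\ref{s:prelim} collects the facts we use. In Section~\ref{s:top} we strengthen condition (A) to Verdier's condition (w), which implies (B) (Theorem~\ref{t:whitney}), and we exhibit the cone structure (Theorem~\ref{t:cone}). This answers (P4) and (P5) affirmatively for all $N$. In Section~\ref{s:geo} we show that (P2) and uniqueness of geodesics fail for every $N\geq4$ and in every fully resolved grove (Theorem~\ref{t:nonunique}), and that (P1) fails for every $N\geq5$ (Theorem~\ref{t:forest}). In Section~\ref{s:apex} we disprove (P3) for all large $N$ (Theorem~\ref{t:apex}). Some small values of $N$ remain undecided, and these are listed in Section~\ref{s:disc}.

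Several ideas come from elsewhere. Closed cells of the edge-product space are toric cubes \citep{EHS}, and our proof of (w) is modelled on the known fact that torus orbits form a Whitney stratification of a toric variety, see for example \citet[Section~2]{DS}. The counterexamples to (P1) and (P3) are guided by the rule that a geodesic in a Euclidean cone passes through the apex when its end points subtend an angle of at least $\pi$ \citep[Chapter~I.5]{BH}, which also governs the cone paths of \citet{BHV}. The dyadic summation in Lemma~\ref{l:angle} is a standard device from the regularity theory of almost minimisers.

\subsection{Notation}

\begin{enumerate}
\item $L$ is a set of $N$ labels, usually $\{1,\dots,N\}$.
\item $\cP$ is the manifold of symmetric positive definite $N\times N$ matrices with the metric $\langle X,Y\rangle_P=\tr(P^{-1}XP^{-1}Y)$. The covariant acceleration of a curve in $\cP$ is $\ddot P-\dot PP^{-1}\dot P$.
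\item $X\circ Y$ is the entrywise product, and $\one$ is the vector of ones.
\item \emph{Geodesic} always means shortest path. A \emph{midpoint} of two points is the point halfway along some geodesic between them.
\item $C$ denotes a positive constant that may change from line to line.
\end{enumerate}

\section{Wald Space as a Set of Matrices}\label{s:prelim}

\subsection{Definitions and Known Results}

A \emph{wald} is a forest with positive edge lengths whose vertex set contains $L$ and whose unlabelled vertices have degree at least three. It is a \emph{tree} if it is connected, and \emph{fully resolved} if it has $2N-3$ edges. We identify a wald with the matrix of the numbers $\rho_{uv}=\exp(-d_{uv})$, where $d_{uv}\in[0,\infty]$ is the distance between the labels $u$ and $v$ in the forest. Thus $F_\infty$ is the identity matrix $I$. Each edge splits the labels of its component into two parts, written $A|B$. The set $E$ of these splits is the \emph{topology}, and the w\"alder of topology $E$ form the grove $\G{E}$. The length metric induced by $\cP$ on the set $\W$ of all w\"alder is denoted by $d_\W$.

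The following facts are from \citet{LGNH}, with the numbering used there.
\begin{enumerate}[label=(W\arabic*)]
\item (Theorem 3.1.1.) A matrix in $\cP$ is a wald if and only if it has unit diagonal and nonnegative entries, and
\begin{equation}\label{e:4pt}
\rho_{uv}\rho_{st}\geq\min\{\rho_{us}\rho_{vt},\ \rho_{ut}\rho_{vs}\}\qquad(u,v,s,t\in L).
\end{equation}
Equivalently, the two smallest of the three products agree. For repeated labels, \eqref{e:4pt} amounts to the triangle inequalities $\rho_{uv}\geq\rho_{us}\rho_{sv}$.
\item (Theorem 3.1.9, Lemma 3.1.10.) The numbers $\exp(-\text{length of }e)$, $e\in E$, parametrise $\G{E}$ by a monomial map, which is a smooth embedding of $(0,1)^E$. The image of a point of $[0,1]^E$ is a wald if and only if all its off-diagonal entries are less than $1$.
\item (Definition 3.2.2, Lemma 3.2.6, Theorem 3.2.7.) If $\G{E'}$ meets $\overline{\G{E}}$, then it is contained in $\overline{\G{E}}$. In that case the components of $E'$ refine those of $E$ as sets of labels, every split of $E'$ is the restriction of a split of $E$ to a component of $E'$, and any two components of $E'$ within one component of $E$ are separated by a split of $E$. Fully resolved trees are dense in $\W$.
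\item (Corollaries 3.1.3 and 3.1.5, Theorems 4.1.2 and 4.2.1.) $\W$ is closed in $\cP$ and star shaped about $I$. The metric $d_\W$ is geodesic and induces the subspace topology. In particular, closed balls are compact.
\end{enumerate}

\begin{lemma}\label{l:delete}
Passing to a principal submatrix maps w\"alder to w\"alder and does not increase the length of tangent vectors of $\cP$.
\end{lemma}

\begin{proof}
The first assertion follows from (W1). For the second, list the retained labels first and choose a lower triangular $G$ with $GPG^T=I$. Then $\|X\|_P$ is the Frobenius norm of $GXG^T$, and the corresponding norm for the submatrices is the Frobenius norm of the leading block of $GXG^T$.
\end{proof}

\section{Stratification and Cone Structure of Wald Space}\label{s:top}

\subsection{Verdier and Whitney Regularity}

Let $X,Y$ be disjoint submanifolds of a Euclidean space with $Y\subset\overline X$. The pair satisfies \emph{condition (B)} if the following holds whenever $P_j\in X$ and $Q_j\in Y$ converge to the same point of $Y$: if the lines $\RR(P_j-Q_j)$ and the spaces $T_{P_j}X$ converge, then the first limit lies in the second. The pair satisfies \emph{condition (w)} if every point of $Y$ has a neighbourhood in which
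\[
\dist(v,T_PX)\leq C\,|P-Q|\,|v|\qquad(P\in X,\ Q\in Y,\ v\in T_QY).
\]
For smooth semialgebraic $X$ and $Y$, condition (w) implies condition (B). This is due to Kuo and to \citet[Th\'eor\`eme~1.5]{Verdier}; see also \citet{Loi}.

\begin{theorem}\label{t:whitney}
Let $\G{E'}\subset\overline{\G{E}}$, $P\in\G{E}$ and $Q\in\G{E'}$, and let $\mu(Q)$ be the smallest positive entry of $Q$. Then, in the Frobenius norm and with $C$ depending only on $N$,
\begin{equation}\label{e:w}
\dist(v,T_P\G{E})\leq\frac{C}{\mu(Q)}\,|P-Q|\,|v|\qquad\text{for all }v\in T_Q\G{E'}.
\end{equation}
Hence for every $N$ wald space satisfies condition (w) and is a Whitney stratified space of type (B).
\end{theorem}

\begin{proof}
For a split $e=A|B$ let $\chi_e$ be the symmetric matrix with entry $1$ where one index is in $A$ and the other in $B$, and $0$ elsewhere. By (W2), the matrices $P\circ\chi_e$, $e\in E$, form a basis of $T_P\G{E}$. Likewise the $Q\circ\chi_{e'}$, $e'\in E'$, form a basis of $T_Q\G{E'}$.

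Let $e'\in E'$ split the component $L'$, and use (W3) to choose $f(e')\in E$ restricting to $e'$. Then $f(e')$ does not separate two labels of any other component $L''$ of $E'$. This is clear if $L'$ and $L''$ lie in different components of $E$. Otherwise some edge of $E$ separates $L'$ from $L''$, so the subtrees they span have no edge in common. Since $Q$ vanishes between different components,
\[
Q\circ\chi_{f(e')}=Q\circ\chi_{e'}.
\]
Write $v=Q\circ\sum_{e'}c_{e'}\chi_{e'}$. The $\chi_{e'}$ are linearly independent and are supported where $Q\geq\mu(Q)$, so $|c_{e'}|\leq C|v|/\mu(Q)$. With $\Xi=\sum_{e'}c_{e'}\chi_{f(e')}$ we have $v=Q\circ\Xi$ and $P\circ\Xi\in T_P\G{E}$. Their difference is $(Q-P)\circ\Xi$, which gives \eqref{e:w}.

The function $\mu$ is positive and continuous on $\G{E'}$, so (w) holds. Groves are semialgebraic by (W2), so (B) follows. The strata of \citet{LGNH} are the finite unions of all groves of a given dimension. No grove meets the closure of another of the same dimension, so both conditions pass to these unions.
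\end{proof}

\subsection{The Cone Structure}

Following \citet[Remark~3.1.6]{LGNH}, define the \emph{level} $a(F)=1-\prod_{u<v}(1-\rho_{uv})\in[0,1)$ and the \emph{slices} $B_a=\{F\in\W: a(F)=a\}$.

\begin{theorem}\label{t:cone}
The slice $B=B_{1/2}$ is compact, and there is a homeomorphism
\[
\big(B\times[0,1)\big)\big/\big(B\times\{0\}\big)\longrightarrow\W
\]
which maps $B\times\{a\}$ onto $B_a$, and $(B\cap\G{E})\times(0,1)$ onto $\G{E}$ for every $E\neq\emptyset$.
\end{theorem}

\begin{proof}
Since $\rho_{uv}\leq a(F)$ for $u\neq v$, compactness follows from (W2). For $s>0$ let $F^s=(\rho_{uv}^s)$. This multiplies all edge lengths by $s$, so it preserves groves. If $F\neq F_\infty$, then $s\mapsto a(F^s)$ decreases strictly and continuously from $1$ to $0$. Hence for $a\in(0,1)$ there is a unique $s(F,a)$ with $F^{s(F,a)}\in B_a$, and it is continuous in $(F,a)$. The map $(F,a)\mapsto F^{s(F,a)}$ is a homeomorphism from $B\times(0,1)$ to $\W\setminus\{F_\infty\}$, with inverse $F\mapsto(F^{s(F,1/2)},a(F))$. It extends to the apex because the sets $\{a<a_0\}$ form a neighbourhood basis both of $F_\infty$ and, by compactness of $B$, of the apex.
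\end{proof}

\section{Geodesics Between Trees}\label{s:geo}

\subsection{Leaving a Grove and Non-Uniqueness}

Let $N\geq4$ and $0<r<1$, and let $P_r=(1-r)I+r\one\one^T$ be the star tree with equal edge lengths. Let $\sigma$ be the isometry of $\W$ exchanging the labels $1$ and $2$. Every fully resolved topology has a cherry, that is, two leaves with a common neighbour. After relabelling we may assume that the cherry is $\{1,2\}$, and then $\sigma$ preserves the grove.

\begin{theorem}\label{t:nonunique}
Let $N\geq4$ and let $E$ be a fully resolved topology with cherry $\{1,2\}$. Every neighbourhood of $P_r$ contains a nonempty open subset $O$ of $\G{E}$ such that
\begin{enumerate}[label=(\roman*)]
\item every geodesic from a point of $O$ to a point of $\sigma O\subset\G{E}$ leaves $\overline{\G{E}}$;
\item for every $F\in O$, the trees $F$ and $\sigma F$ have at least two midpoints, and so are joined by at least two geodesics.
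\end{enumerate}
\end{theorem}

Put $\alpha=(1,-1,0,\dots,0)^T$. For small $|s|$ let $F_s$ be the star tree with entries $\rho_{uv}=r\exp(s(\alpha_u+\alpha_v))$, $u\neq v$, so that $\sigma F_s=F_{-s}$. Consider the closed set
\[
\cK=\{F\in\W:\ \rho_{1u}\rho_{2v}=\rho_{1v}\rho_{2u}\text{ for all }u,v\geq3\}.
\]

\begin{lemma}\label{l:mid}
For all small $\eps>0$, no midpoint of $F_{-\eps}$ and $F_\eps$ lies in $\cK$.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Write $\rho_{uv}=r\exp(\xi_{uv})$ for $u\neq v$, where $\xi$ is symmetric with zero diagonal. Let $g$ be the metric induced by $\cP$ in these coordinates, and let $|\cdot|$ be the norm of $g_0$. The triangle inequalities are strict at $P_r$. So by (W1), near $0$ wald space coincides with the closed cone
\[
\cT=\{\xi:\ \xi_{uv}+\xi_{st}\geq\min\{\xi_{us}+\xi_{vt},\,\xi_{ut}+\xi_{vs}\}\text{ for all distinct }u,v,s,t\}.
\]
The coordinate space is the Frobenius-orthogonal sum of
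\[
V=\{(\beta_u+\beta_v)_{u\neq v}:\beta\in\RR^N\}\quad\text{and}\quad Z=\{\zeta:\zeta\one=0\},
\]
and $\cT=V+(\cT\cap Z)$. We have $P_r^{-1}=(I-\kappa\one\one^T)/(1-r)$ with $\kappa=r/(1+(N-1)r)$. Hence
\begin{equation}\label{e:Z}
\langle X,\zeta\rangle_{P_r}=(1-r)^{-2}\tr(X\zeta)\qquad\text{for symmetric $X$ and }\zeta\in Z.
\end{equation}
In particular $V$ and $Z$ are also $g_0$-orthogonal. Define
\[
\Lambda(\xi)=\sum_{u,v\geq3,\ u\neq v}(\xi_{1u}+\xi_{2v}-\xi_{12}-\xi_{uv}).
\]
Then $\Lambda$ vanishes on $V$, and $\Lambda(\zeta)=-(N-1)(N-2)\zeta_{12}$ on $Z$. By \eqref{e:4pt}, $\Lambda\leq0$ on $\cK$. On the other hand, the matrix whose only nonzero entries are $\xi_{13}=\xi_{31}=1$ lies in $\cT$ and has $\Lambda=N-3>0$.

\emph{Step 2: acceleration.} The curve $F_s$ has coordinates $sw$, where
\[
w=\alpha\one^T+\one\alpha^T-2\diag(\alpha)\in V.
\]
As a curve of matrices it has $\dot F_0=rw$ and $\ddot F_0=r\,w\circ w$. Write $\equiv$ for equality modulo diagonal matrices and matrices $\beta\one^T+\one\beta^T$, all of which are orthogonal to $Z$ by \eqref{e:Z}. Using $\one^T\alpha=0$ we find
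\[
w\circ w\equiv2\alpha\alpha^T,\qquad w^2\equiv(N-4)\alpha\alpha^T,\qquad w\one=(N-2)\alpha.
\]
Therefore $\ddot F_0-\dot F_0P_r^{-1}\dot F_0\equiv rc_0\,\alpha\alpha^T$, where
\[
c_0=2-\frac{r\,(N-4-\kappa(N-2)^2)}{1-r}=\frac{2+Nr-(N-2)r^2}{(1-r)(1+(N-1)r)}>0.
\]
Let $A$ be the covariant acceleration of $s\mapsto sw$ at $0$ with respect to $g$. It is the tangential part of the acceleration in $\cP$. Since $\tr(\alpha\alpha^T\zeta)=-2\zeta_{12}$, there is $c_1>0$ with
\begin{equation}\label{e:A}
g_0(A,\zeta)=c_1\Lambda(\zeta)\qquad(\zeta\in Z).
\end{equation}

\emph{Step 3: a limit problem.} On $H^1$ paths $\eta:[-1,1]\to\cT$ with $\eta(\pm1)=0$ consider
\[
J(\eta)=\int_{-1}^1\big(|\dot\eta|^2-2g_0(A,\eta)\big)\,dt.
\]
The components of $\eta$ in $V$ and in $\cT\cap Z$ can be minimised separately. The first has the minimiser $\frac12(1-t^2)A_V$, where $A_V$ is the component of $A$ in $V$. Let $m$ be the maximum of $c_1\Lambda$ on the unit vectors of $\cT\cap Z$, attained at $\nu$. By Step~1, $m>0$. By \eqref{e:A}, the second component $\zeta$ contributes at least $\int(\dot f^2-2mf)$, where $f=|\zeta|$. This integral has the unique minimiser $f=\frac m2(1-t^2)$, and $\zeta=f\nu$ attains the bound. So $J$ has a smooth minimiser $\eta_*$, and every minimiser $\eta$ satisfies
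\begin{equation}\label{e:pos}
c_1\Lambda(\eta(0))=m^2/2>0.
\end{equation}

\emph{Step 4: convergence.} Let $q_0(t)=\eps tw$ and $q=q_0+\xi$ on $[-1,1]$, where $\xi(\pm1)=0$ and $|\dot\xi|=O(\eps)$. By Taylor's formula, $g_q(\dot q,\dot q)-g_{q_0}(\dot q_0,\dot q_0)$ equals its linear part in $(\xi,\dot\xi)$ plus
\[
(1+O(\eps))|\dot\xi|^2+O(\eps|\xi||\dot\xi|+\eps^2|\xi|^2).
\]
By the first variation formula, the linear part has integral $-2\eps^2\int g_0(A,\xi)+O(\eps^3\int|\xi|)$. With $\xi=\eps^2\eta$ and Poincar\'e's inequality we get
\begin{equation}\label{e:exp}
\eps^{-4}\int\big(g_q(\dot q,\dot q)-g_{q_0}(\dot q_0,\dot q_0)\big)\,dt=J(\eta)+O(\eps)\Big(1+\int|\dot\eta|^2\Big).
\end{equation}
A constant speed geodesic from $F_{-\eps}$ to $F_\eps$ has speed $O(\eps)$ and minimises the energy. It therefore has the form $q_0+\eps^2\eta_\eps$ with $\eta_\eps$ taking values in $\cT$, and \eqref{e:exp} applies. Comparison with $q_0+\eps^2\eta_*$ shows that $\eta_\eps$ is bounded in $H^1$ and that $J(\eta_\eps)\leq J(\eta_*)+O(\eps)$. So for any sequence of such geodesics with $\eps\to0$, a subsequence of the $\eta_\eps$ converges weakly in $H^1$, and uniformly, to a minimiser of $J$. By \eqref{e:pos}, for small $\eps$ every midpoint $\eps^2\eta_\eps(0)$ has $\Lambda>0$, and hence lies outside $\cK$.
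\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonunique}]
Fix a small $\eps$. Closed balls are compact, $\cK$ is closed, and limits of midpoints are midpoints. By Lemma~\ref{l:mid}, $F_\eps$ therefore has an open neighbourhood $U$ such that no midpoint of a point of $U$ and a point of $\sigma U$ lies in $\cK$. As $F_\eps\in\overline{\G{E}}$, the set $O=U\cap\G{E}$ is nonempty. Since $\{1,2\}$ is a cherry of $E$, we have $\overline{\G{E}}\subset\cK$, which gives (i). If $M$ is a midpoint of $F\in O$ and $\sigma F$, then so is $\sigma M$. All fixed points of $\sigma$ lie in $\cK$, so $\sigma M\neq M$, which gives (ii).
\end{proof}

The Fr\'echet means of two points are their midpoints, and short geodesics in a CAT($\kappa$) space are unique. Since $P_r\to F_\infty$ as $r\to0$, we obtain the following.

\begin{corollary}
Let $N\geq4$. Every fully resolved grove contains two-point samples of arbitrarily small diameter whose Fr\'echet mean is not unique. No neighbourhood of $P_r$ or of $F_\infty$ is CAT($\kappa$) for any $\kappa\in\RR$.
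\end{corollary}

\subsection{Passing Through a Forest}

Let $N\geq5$ and consider the path on the labels $1,\dots,N-1$ with $\rho_{ij}=\tau^{|i-j|}$. Let $F$ and $F'$ be the trees obtained by attaching the label $N$ to the label $1$ and to the label $4$, respectively, by an edge of length $-\log\eps$. Put
\[
h(\rho)=\int_0^\rho\frac{\sqrt{2(1+u^2)}}{1-u^2}\,du.
\]

\begin{theorem}\label{t:forest}
If $\tau>0$ is small and $\eps>0$ is small in terms of $\tau$, then every geodesic between the trees $F$ and $F'$ passes through a disconnected forest.
\end{theorem}

\begin{proof}
Suppose that $N$ is attached to a label $i$ with correlation $\rho$, and that only $\rho$ varies. The congruence given by $X_N\mapsto(X_N-\rho X_i)/\sqrt{1-\rho^2}$ makes the matrix block diagonal, and shows that the squared speed is
\[
\Big(\frac2{1-\rho^2}+\frac{4\rho^2}{(1-\rho^2)^2}\Big)\dot\rho^2=h'(\rho)^2\dot\rho^2.
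\]
Detaching $N$ and attaching it again thus gives $d_\W(F,F')\leq2h(\eps)$. The same formula holds for two labels, so by Lemma~\ref{l:delete} each $h(\rho_{uv})$ is a $1$-Lipschitz function on $\W$.

Let $\gamma$ be a unit speed geodesic from $F=\gamma(0)$ to $F'$, and write $b_i=\rho_{iN}$ along $\gamma$. As $b_2-b_3$ changes sign, $b_2=b_3$ at some time $t_*$. We show that if $b_2(t_*)>0$, then $t_*>h(\eps)$. The same argument with the labels $4,3,2$ in place of $1,2,3$ shows that the rest of $\gamma$ is also longer than $h(\eps)$, which is impossible. Hence $b_2(t_*)=0$, and $\gamma(t_*)$ is disconnected.

Below, $o(1)$ denotes terms that are uniformly small when first $\tau$ and then $\eps$ is chosen small. Along $\gamma$ we have $b_i=O(\eps)$ and $\rho_{ij}=\tau^{|i-j|}+O(\eps)$ for $i,j<N$. The two smallest of
\begin{equation}\label{e:three}
b_1\rho_{23},\qquad b_2\rho_{13},\qquad b_3\rho_{12}
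\end{equation}
agree, and so
\begin{equation}\label{e:min}
\min\{b_1,b_3\}\leq2\tau b_2.
\end{equation}
The submatrix on $\{1,2,3,N\}$ is $I+o(1)$. By Lemma~\ref{l:delete} its entries have bounded derivatives and $2(\dot b_1^2+\dot b_2^2+\dot b_3^2)\leq1+o(1)$. At almost every time, two of the Lipschitz functions \eqref{e:three} agree together with their derivatives. Depending on which two they are, $\dot b_1=o(1)$ or $\dot b_3=o(1)$ or $\dot b_1-\dot b_3=o(1)$. In each case the plane curve $w=(b_1-b_3,\,b_2)$ satisfies
\begin{equation}\label{e:speed}
\sqrt2\,|\dot w|\leq1+o(1).
\end{equation}

Assume $b_2(t_*)>0$. By \eqref{e:min}, $b_1\leq2\tau b_2$ at time $t_*$, so $w(t_*)=b_2(t_*)\,(-1+o(1),\,1)$. Since $b_1>2b_2$ at time $0$, there is $t_1<t_*$ with $\beta:=b_1(t_1)=2b_2(t_1)$, and $t_1\geq h(\eps)-h(\beta)$. It remains to see that $t_*-t_1>h(\beta)$, which is clear if $\beta=0$. If $\beta>0$, then \eqref{e:min} gives $w(t_1)=\beta\,(1+o(1),\,\frac12)$. This vector has negative inner product with $w(t_*)$, so $|w(t_1)-w(t_*)|\geq|w(t_1)|\geq1.1\beta$. Now \eqref{e:speed} and $h(\beta)=(\sqrt2+o(1))\beta$ give $t_*-t_1>h(\beta)$.
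\end{proof}

\section{Geodesics Through the Completely Disconnected Forest}\label{s:apex}

\subsection{Reduction to the Tangent Cone}

\begin{theorem}\label{t:apex}
There is $N_0$ such that for every $N\geq N_0$ the forest $F_\infty$ is an interior point of a geodesic. For $N=N_0$ there are nonempty open sets $O,O'\subset\W\setminus\{F_\infty\}$ such that every geodesic from $O$ to $O'$ passes through $F_\infty$. In particular this happens between fully resolved trees.
\end{theorem}

The proof occupies this section. We first show that geodesics avoiding $F_\infty$ give rise to a pair of paths of small energy in the tangent cone. We then construct two directions for which no such pair exists.

We now regard a wald as the vector of its entries $\rho_e$, indexed by the unordered pairs $e$ of distinct labels, with the Euclidean norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Thus $F_\infty=0$. Let $\cC$ be the closure of $\{sF:s>0,\ F\in\W\}$.

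\begin{lemma}\label{l:cone}
Let $z\in\cC$.
\begin{enumerate}[label=(\roman*)]
\item $z$ is nonnegative and satisfies \eqref{e:4pt} for distinct labels.
\item Deleting labels, or multiplying all entries at one label by a number in $(0,1]$, gives an element of the corresponding cone.
\item In the graph $\Gamma(z)=\{e:z_e>0\}$, the vertices of any cycle form a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) hold for w\"alder, where the multiplication lengthens or creates a pendant edge, and they pass to $\cC$.

For a wald and $\theta\in(0,1)$, the graph $\{e:\rho_e\geq\theta\}$ is the intersection graph of the closed balls of radius $-\frac12\log\theta$ about the labels. Intersection graphs of subtrees of a forest are chordal \citep{Gavril}. So every cycle of at least four labels has a chord whose entry is at least the smallest entry on the cycle. This property passes to $\cC$, and hence $\Gamma(z)$ is chordal. By (i), every $4$-cycle in $\Gamma(z)$ has both chords. A longer cycle is cut by a chord into two shorter cycles, which are cliques by induction. Two vertices on opposite sides form a $4$-cycle with the ends of the chord, so they are adjacent too.
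\end{proof}

\begin{lemma}\label{l:angle}
If a geodesic avoids $F_\infty$ and its end points have norm at most $s$, then its radial projection to the unit sphere has length at most $\pi+o(1)$ as $s\to0$.
\end{lemma}

\begin{proof}
At a point of small norm $r$, the Riemannian norm is $\sqrt2(1+O(r))$ times the Euclidean norm. Compare a subarc whose ends have norms $r_1,r_2$ with the two radial segments, which lie in $\W$ by (W4). This shows that the subarc stays at norm $O(r_1+r_2)$ and has Euclidean length at most
\begin{equation}\label{e:almost}
r_1+r_2+C(r_1+r_2)^2.
\end{equation}
Parametrise by Euclidean arc length so that the norm $r(t)$ attains its minimum $r_0>0$ at $t=0$. The speed of the projection is $\vartheta=\sqrt{1-\dot r^2}/r$. Put $M=s^{-1/4}$.

For $t\geq Mr_0$ and small $s$, \eqref{e:almost} gives $t/2\leq r(t)\leq2t$ and $\int_0^t(1-\dot r)\leq2r_0+Ct^2$. By the Cauchy--Schwarz inequality, the integral of $\vartheta$ over the part of $[t,2t]$ in the domain is at most $C(\sqrt{r_0/t}+\sqrt t)$. Summing over $t=2^jMr_0$, and doing the same for negative times, we see that $|t|\geq Mr_0$ contributes at most $C(M^{-1/2}+\sqrt s)$.

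Let $\Theta$ be the contribution of the remaining arc, whose ends have norms $r_1,r_2\leq2Mr_0$. We have
\[
1\geq\sqrt{1-r_0^2/r^2}\,|\dot r|+r_0\vartheta
\qquad\text{and}\qquad
\int_{r_0}^{r_i}\sqrt{1-r_0^2/u^2}\,du\geq r_i-\frac\pi2r_0.
\]
So this arc has length at least $r_1+r_2+r_0(\Theta-\pi)$. By \eqref{e:almost}, $\Theta\leq\pi+CM^2r_0\leq\pi+C\sqrt s$.
\end{proof}

\begin{lemma}\label{l:paths}
Let $x,y\in\cC\setminus\{0\}$. Suppose that $F_j,F_j'\to F_\infty$ are joined by geodesics avoiding $F_\infty$, with $F_j/|F_j|\to x/|x|$ and $F'_j/|F'_j|\to y/|y|$. Then there are Lipschitz paths $z,z':[0,\infty)\to\cC$ with $z(0)=z'(0)\neq0$ and
\begin{equation}\label{e:cheap}
\int_0^\infty|\dot z-x|^2\,dt\leq2\langle z(0),x\rangle,\qquad\int_0^\infty|\dot z'-y|^2\,dt\leq2\langle z(0),y\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:angle} and the Arzel\`a--Ascoli theorem, $x/|x|$ and $y/|y|$ are joined by a path of length at most $\pi$ in the unit sphere of $\cC$. Let $\gamma:[0,\theta]\to\cC$ be its first half, with unit speed, so that $\theta\leq\pi/2$. The map $\Phi(re^{i\psi})=r\gamma(\psi)$ from the plane sector $0\leq\psi\leq\theta$ to $\cC$ preserves speeds. Put $z(t)=\Phi(e^{i\theta}+t|x|)$, so that $|\dot z|=|x|$. From $\langle\gamma(\psi),x\rangle\geq|x|\cos\psi$ we get $\langle z(t),x\rangle\geq t|x|^2$. Hence
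\[
\int_0^t|\dot z-x|^2=2t|x|^2-2\langle z(t)-z(0),x\rangle\leq2\langle z(0),x\rangle.
\]
The second half of the path gives $z'$ in the same way.
\end{proof}

\subsection{Two Directions on a Grid}

Let $m\geq4$ be even. The labels will be a \emph{hub} $c$ and the cells $(i,j)$ of an $m\times m$ grid, coloured black and white by the parity of $i+j$. A pair of labels is a \emph{hub pair} if it contains $c$, a \emph{row pair} or \emph{column pair} if it lies in one row or one column, and \emph{skew} otherwise.

Let $0<\delta\leq\frac12$ and $\lambda\geq1$. Put $(p_u,q_u)=(1+\delta,1-\delta)$ for black cells $u$ and $(p_u,q_u)=(1-\delta,1+\delta)$ for white cells. Put $h_{uv}=1+\delta/2$ if $u$ and $v$ have the same colour, and $h_{uv}=1$ otherwise. Define $x$ and $y$ by
\begin{align*}
x_{cu}&=\lambda p_u,& x_{uv}&=p_up_vh_{uv}\quad\text{for row pairs},\\
y_{cu}&=\lambda q_u,& y_{uv}&=q_uq_vh_{uv}\quad\text{for column pairs},
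\end{align*}
with all other entries zero. The relabelling $(i,j)\mapsto(j+1\bmod m,\,i)$ interchanges $x$ and $y$.

For a row $R$ and small $s>0$, the restriction of $sx$ to $R\cup\{c\}$ is a tree. Its centre is joined to $c$ and, by edges of length $\frac12\log(1+\delta/2)$, to two vertices carrying the black and the white cells as leaves. Gluing these trees at $c$ gives a wald $sx+O(s^2)$. In particular $x,y\in\cC$.

\begin{definition}
An \emph{$(m,\lambda)$-configuration} is a pair of locally absolutely continuous paths $z,z':[0,\infty)\to\cC$ with $z(0)=z'(0)$ for which
\[
D=\int_0^\infty|\dot z-x|^2\,dt\quad\text{and}\quad D'=\int_0^\infty|\dot z'-y|^2\,dt
\]
are finite. We use the following quantities.
\begin{enumerate}
\item $D_\sk$ is the contribution of the skew pairs to $D+D'$. The configuration is \emph{frozen} if $D_\sk=0$.
\item $X$ and $Y$ are the sums of $z_e(0)$ over the row pairs and over the column pairs, $H=\lambda\sum_uz_{cu}(0)$, and $T=D+D'+X+Y+H$.
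\item $\omega$ is the probability that $z_e(0)\geq z_f(0)$ for a row pair $e$ and a column pair $f$ chosen independently and uniformly.
\end{enumerate}
\end{definition}

The next three lemmas control the skew pairs, the hub pairs, and the row and column pairs.

\begin{lemma}\label{l:skew}
In a frozen configuration all skew entries vanish.
\end{lemma}

\begin{proof}
The skew entries are constant, and $z(t)/t\to x$ because $D<\infty$. Let $uv$ be a row pair and let $w$ be skew to both $u$ and $v$. Then $z_{cw}z_{uv}$ grows like $t^2$, while $z_{cu}z_{vw}$ and $z_{cv}z_{uw}$ are $O(t)$. So the last two agree for large $t$, which gives $p_uz_{vw}=p_vz_{uw}$.

Thus, on the cells $u$ skew to $w$, the ratio $z_{uw}/p_u$ is constant along rows. Using $z'$, the ratio $z_{uw}/q_u$ is constant along columns. If one of these entries were nonzero, all would be, and the matrix $(p_u/q_u)$ would have rank one on these cells. But it contains a $2\times2$ submatrix with checkerboard colouring, which is nonsingular.
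\end{proof}

\begin{lemma}\label{l:hub}
Every $(n,1)$-configuration satisfies $H\leq Cn^{-1/6}T$, where $C$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Fix a row $R$. For pairs $e$ in $R\cup\{c\}$ put $\Delta_e=z_e(0)+\int(\dot z_e-x_e)^2$, and let $\Delta$ be the sum of these numbers. We claim that
\begin{equation}\label{e:row}
\sum_{u\in R\text{ white}}z_{cu}(0)\leq(1-\delta)\sum_{u\in R\text{ black}}z_{cu}(0)+Cn^{-1/6}\Delta.
\end{equation}
By symmetry the same holds for columns, with $z'$ in place of $z$ and the colours exchanged. Adding over all rows and columns then gives $\delta H\leq Cn^{-1/6}T$, as required.

To prove \eqref{e:row} we may assume $\Delta>0$. Put $a_u=z_{cu}/p_u$ and $g_{uv}=z_{uv}/(p_up_v)$. For distinct $u,v,w\in R$, Lemma~\ref{l:cone}(i) gives
\begin{equation}\label{e:ag}
a_vg_{uw}\geq\min\{a_ug_{vw},\ a_wg_{uv}\}.
\end{equation}
Moreover $|z_e(t)-z_e(0)-tx_e|\leq\sqrt{t\Delta_e}$. So there is $K=K(\delta)$ such that
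\begin{equation}\label{e:settled}
|z_e(t)-tx_e|\leq\tfrac{\delta}{20}\,tx_e\qquad\text{for }t\geq K\Delta_e.
\end{equation}

First we bound the second moment of $a(0)$. Given $u$, averaging provides $v\neq u$ of the same colour and $w$ of the other colour with
\[
\Delta_{cv}+\Delta_{cw}+\Delta_{uv}+\Delta_{uw}+\Delta_{vw}\leq C\Delta/n.
\]
At time $t=KC\Delta/n$, \eqref{e:settled} gives $a_wg_{uv}>a_vg_{uw}$. Then \eqref{e:ag} forces $a_u(t)\leq2t$, and so $a_u(0)\leq t+C\sqrt{t\Delta_{cu}}$. Squaring and averaging over $u$,
\begin{equation}\label{e:L2}
\frac1n\sum_{u\in R}a_u(0)^2\leq C\Delta^2n^{-2}.
\end{equation}

Next, for any distinct $u,v,w$ and $t>t_0:=K(\Delta_{uv}+\Delta_{uw}+\Delta_{vw})$, \eqref{e:ag} and \eqref{e:settled} give $\min\{a_u(t),a_w(t)\}\leq(1+\delta)a_v(t)$. Writing $\xi_{uv}=(a_u(0)-(1+\delta)a_v(0))_+$, we obtain
\[
\min\{\xi_{uv},\xi_{wv}\}\leq Ct_0+C\sqrt{t_0(\Delta_{cu}+\Delta_{cv}+\Delta_{cw})}.
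\]
The average of $t_0$ is $O(\Delta n^{-2})$, so the right side has average $O(\Delta n^{-3/2})$. Now let $u,v,w$ be independent and uniform in $R$. Triples with a repetition contribute $O(\Delta n^{-2})$ to the mean of the left side. Conditioning on $v$ and using Jensen's inequality, we get
\[
\int_0^\infty\PP(\xi_{uv}>s)^2\,ds\leq\EE\min\{\xi_{uv},\xi_{wv}\}\leq C\Delta n^{-3/2}.
\]
With $\tau=\Delta n^{-5/6}$, this and \eqref{e:L2} yield
\[
\EE\,\xi_{uv}\leq\int_0^\tau\PP(\xi_{uv}>s)\,ds+\frac{\EE\,\xi_{uv}^2}{\tau}\leq C\Delta n^{-7/6}.
\]
Restricting to white $u$ and black $v$ proves \eqref{e:row}.
\end{proof}

\begin{lemma}\label{l:count}
Every frozen $(n,1)$-configuration satisfies
\[
D\geq2(1-\delta)^2\Big(1-\frac Cn\Big)\Big(1+\frac\omega9\Big)Y,\qquad D'\geq2(1-\delta)^2\Big(1-\frac Cn\Big)X,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: a counting inequality.} Consider an element of $\cC$ whose skew entries vanish, with graph $\Gamma$. Let $b$ be the number of column pairs in $\Gamma$, and let $\ell$ be the number of row and hub pairs not in $\Gamma$. Put $B=n^2(n+1)/2$ and $\beta=b/B$. We claim that
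\begin{equation}\label{e:count}
\ell\geq\Big(1-\frac4n\Big)\,b\,\frac{3-\beta}2.
\end{equation}
Take a breadth-first spanning forest of $\Gamma$ with $c$ as one of the roots. By Lemma~\ref{l:cone}(iii), every other edge of $\Gamma$ joins two siblings. Let $S$ be the set of cells joined in $\Gamma$ to their parent or to a sibling by a column pair. A cell of $S$ is not joined to a sibling by a row pair, since Lemma~\ref{l:cone}(iii) would then put a skew pair into $\Gamma$. Let $r_i$ and $k_j$ be the numbers of cells of $S$ in row $i$ and in column $j$, and put $s=|S|/n^2$.

Column $j$ contains at most $k_j+\binom{k_j}2$ edges of $\Gamma$. Row $i$ together with $c$ contains at most $n+\binom{n-r_i}2$ edges, out of $n+\binom n2$ pairs. Therefore
\[
b\leq\sum_j\frac{k_j(k_j+1)}2\leq\frac{n+1}2|S|,\qquad
\ell\geq\sum_i\frac{r_i(2n-1-r_i)}2\geq\frac{n-1}2|S|.
\]
In particular $\beta\leq s$. Centred functions of the row are orthogonal to centred functions of the column, so Bessel's inequality for the indicator of $S$ gives $\sum r_i^2+\sum k_j^2\leq n|S|(1+s)$. Hence $\ell-b\geq(n-1)|S|-\frac n2|S|(1+s)$. Adding $\ell\geq\frac{n-1}2|S|$, we get
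\[
2\ell\geq b+\frac{n^3}2\,s\Big(2-s-\frac3n\Big)\geq b+\Big(1-\frac3n\Big)\frac{n^3}2\,\beta(2-\beta).
\]
This implies \eqref{e:count}.

\emph{Step 2: the initial point.} Let $\beta_0$ be the value of $\beta$ for $z(0)$. A proportion at least $\beta_0$ of the column entries of $z(0)$ are positive. By \eqref{e:count}, a proportion at least $\beta_0-C/n$ of its row entries vanish. So $1-\omega\geq\beta_0^2-C/n$, and
\[
\frac{3-\beta_0}2\geq1+\frac{1-\beta_0^2}4\geq1+\frac\omega4-\frac Cn\geq\Big(1+\frac\omega9\Big)^2-\frac Cn.
\]

\emph{Step 3: integration.} Let $A(t)$ be the set of column pairs whose entries in $z$ are positive throughout $[0,t]$, so that $|A(t)|\leq\beta_0B$. By Lemma~\ref{l:skew}, \eqref{e:count} applies to $z(t)$. Its right side increases with $b$ on $[0,B]$, so
\[
(1-\delta)^4\ell(t)\geq\kappa^2|A(t)|,\qquad\text{where }\kappa^2=(1-\delta)^4\Big(1-\frac4n\Big)\frac{3-\beta_0}2.
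\]
Almost everywhere on $\{t:z_e(t)=0\}$ we have $\dot z_e=0$. Also $x_e\geq(1-\delta)^2$ on row and hub pairs, and $x_f=0$ on column pairs. Thus, for almost every $t$,
\[
|\dot z-x|^2\geq\sum_{f\in A(t)}(\kappa^2+\dot z_f^2)\geq2\kappa\sum_{f\in A(t)}|\dot z_f|.
\]
If $\kappa>0$, the first inequality and $D<\infty$ show that $A(t)$ is eventually empty. Integration gives $D\geq2\kappa Y$, and Step~2 yields the first assertion. The second follows by symmetry.
\end{proof}

\subsection{Sampling a Subgrid}

On a large grid, skew pairs far outnumber row and column pairs. A small random subgrid is therefore almost frozen, which lets us apply the preceding lemmas.

\begin{proof}[Proof of Theorem~\ref{t:apex}]
Let $\eps>0$ be a small absolute constant, fixed in Step~3. By Lemmas~\ref{l:hub} and~\ref{l:count} we can choose $\delta$ with $(1+\delta)^3\leq1+\eps$, and then an even $n\geq1/\eps$, such that every frozen $(n,1)$-configuration satisfies
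\begin{equation}\label{e:Psi}
\Psi:=\max\Big\{H,\ \ 2X-D',\ \ 2\Big(1+\frac\omega9\Big)Y-D\Big\}\leq\eps T.
\end{equation}

\emph{Step 1: almost frozen configurations.} There is $M$ such that every $(n,1)$-configuration satisfies
\begin{equation}\label{e:soft}
\Psi\leq2\eps T+MD_\sk.
\end{equation}
Otherwise, take a counterexample for each $M=j\in\mathbb N$. Replacing $z(t),z'(t)$ by $sz(t/s),sz'(t/s)$ multiplies both sides by $s$, so we may normalise each counterexample to have $D+D'+\sum_ez_e(0)=1$. Then $T_j\leq1$ and $D_{\sk,j}\leq3/j$. The paths are equicontinuous, so a subsequence converges locally uniformly. The energies are lower semicontinuous, so the limit is a frozen configuration with $T\leq1$. Its skew entries vanish by Lemma~\ref{l:skew}, and hence $T_j\to1$. Since $\omega$ is upper semicontinuous, so is $\Psi$. Thus $\limsup\Psi_j\leq\eps$ by \eqref{e:Psi}, which contradicts $\Psi_j>2\eps T_j$.

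\emph{Step 2: sampling.} Choose an even $m\geq n$ with $Mn/m\leq\eps$, and put $\lambda=\sqrt{m/n}$ and $N_0=m^2+1$. Suppose that an $(m,\lambda)$-configuration satisfies \eqref{e:cheap}. We will show that $z(0)=0$. By the symmetry between $x$ and $y$ we may assume $\omega\geq\frac12$.

Choose $n/2$ rows and $n/2$ columns of each parity uniformly at random. Keep only $c$ and the cells of the resulting subgrid, and divide the hub entries by $\lambda$. By Lemma~\ref{l:cone}(ii) this gives a random $(n,1)$-configuration, whose quantities we mark with a tilde.

Put $\mu=(n/m)^3$. A hub pair is kept with probability $(n/m)^2=\mu\lambda^2$. A row or column pair is kept with probability between $(1-2/n)\mu$ and $\mu$. A skew pair is kept with probability at most $\mu n/m$. Hence
\begin{gather*}
\EE\tilde D\leq\mu D,\qquad\EE\tilde D'\leq\mu D',\qquad\EE\tilde T\leq\mu T,\qquad M\,\EE\tilde D_\sk\leq\eps\mu T,\\
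\EE\tilde H=\mu H,\qquad\EE\tilde X\geq(1-2/n)\mu X.
\end{gather*}
Condition on a given column pair being kept, and choose a row pair and a column pair uniformly from the subgrid. They involve at most three rows and three columns. Except with probability $O(1/n)$, these lines are distinct and differ from those of the given pair, and the probabilities of their parities are within $O(1/n)$ of uniform. So the joint law of the two pairs is within $O(1/n)$, in total variation, of the uniform law on the whole grid. The conditional mean of $\tilde\omega$ is therefore at least $\frac12-C/n$, and
\[
\EE\big[(1+\tilde\omega/9)\tilde Y\big]\geq(19/18-C/n)\,\mu Y.
\]

\emph{Step 3: the energy bounds force $z(0)=0$.} Taking expectations in \eqref{e:soft} gives, with absolute constants,
\[
H\leq C\eps T,\qquad 2X\leq D'+C\eps T,\qquad\tfrac{19}9Y\leq D+C\eps T.
\]
On the other hand, \eqref{e:cheap} gives $D\leq2(1+\eps)(X+H)$ and $D'\leq2(1+\eps)(Y+H)$. Therefore
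\[
X\leq Y+C\eps T\qquad\text{and}\qquad\tfrac{19}{18}Y\leq X+C\eps T.
\]
It follows that $X$, $Y$, $D$ and $D'$ are at most $C\eps T$, and so $T\leq C\eps T$. We fix $\eps$ so that $C\eps<1$ here. Then $T=0$. In particular the configuration is frozen, and Lemma~\ref{l:skew} gives $z(0)=0$.

\emph{Step 4: conclusion.} For $N=N_0$ and $\eta>0$, let $O$ be the set of w\"alder $F$ with $0<|F|<\eta$ whose direction $F/|F|$ is at distance less than $\eta$ from $x/|x|$. Define $O'$ in the same way using $y$. Both sets are open and nonempty. By Lemma~\ref{l:paths} and Step~3, for small $\eta$ every geodesic from $O$ to $O'$ passes through $F_\infty$. Both sets contain fully resolved trees by (W3).

For $N>N_0$, add isolated labels along such a geodesic. This does not change its length, and by Lemma~\ref{l:delete} it remains a geodesic.
\end{proof}

\section{Discussion}\label{s:disc}

The stratification of wald space is as regular as \citet{LGNH} conjectured. Condition (B) holds at all grove boundaries, including those where a tree falls apart into a forest, and the whole space is a cone over a compact slice.

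Its geodesics do not behave as conjectured. For $N\geq4$, no bound on the diameter of a sample ensures a unique Fr\'echet mean, even if all sampled trees share one fully resolved topology. Moreover, every mean of such a sample can lie outside the closure of the sampled grove. Statistical methods in wald space have to allow for both effects. The range $N\geq4$ in Theorem~\ref{t:nonunique}(i) is best possible, because for $N\leq3$ there is a single fully resolved grove and it is dense.

The following questions are not answered here.
\begin{enumerate}
\item Are geodesics unique for $N=3$? This is the only remaining case, since $\W$ is a half-line for $N=2$.
\item Does (P1) hold for $N=3$ and $N=4$?
\item What is the least $N$ for which (P3) fails? Our proof uses compactness and gives no explicit value of $N_0$.
\item What is the structure of the cut loci? \citet{LGNH} ask this as a follow-up to (P6).
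\end{enumerate}

\end{document}
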